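\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\kCSPd}{MAX $k$-CSP${}_d$}

\title{A Simple Approximation Algorithm for Non-Boolean MAX $k$-CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of K.~Makarychev and Y.~Makarychev that \kCSPd, the problem of satisfying as many $k$-ary constraints as possible over an alphabet of size $d$, has a randomized polynomial-time $\Omega(\min(kd,e^{k/8})/d^k)$ approximation algorithm.

The proof yields the factor $\Omega(kd/d^k)$ for all $k$ and $d$. It uses a single SDP rounding scheme, whose analysis has no cases and needs only Parseval's identity and the fourth moment of a Gaussian variable.
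\end{abstract}

\section{Introduction}

We study \kCSPd. Its input is a list of constraints on variables $\{x_u\}_{u\in X}$ that range over $[d]=\{1,\dots,d\}$, where $d\geq 2$. A constraint may be any predicate of at most $k$ variables, and we look for an assignment under which as many constraints as possible hold.

The limits of approximation for this problem have been studied extensively. Under the Unique Games Conjecture (UGC), Samorodnitsky and Trevisan~\cite{ST} showed that no factor better than $O(k/2^k)$ is achievable for $d=2$. Austrin and Mossel~\cite{AM} and Guruswami and Raghavendra~\cite{GR} extended this to $O(kd^2/d^k)$ for general $d$. The bound improves to $O(kd/d^k)$ for infinitely many $k$~\cite{AM} and, as H{\aa}stad observed (see~\cite{MM}), for all $k\geq d$. Chan~\cite{Chan} later derived these bounds from $P\neq NP$ alone.

As for algorithms, a uniformly random assignment gives the factor $1/d^k$. After work of Trevisan~\cite{Trev} and Hast~\cite{Hast}, Charikar, Makarychev and Makarychev~\cite{CMM} obtained $\Omega(k\log d/d^k)$. Makarychev and Makarychev~\cite{MM} then proved the bound $\Omega(\min(kd,e^{k/8})/d^k)$, which is optimal up to a constant for $k\geq d$. Goldshlager and Moshkovitz~\cite{GM} extended their algorithm to get $\Omega(kd/d^k)$ for all $k$ and $d$ (see the account in~\cite{MNT}).

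This paper gives a new proof of the bound $\Omega(kd/d^k)$ for all $k$ and $d$, and hence of the main theorem of~\cite{MM} (Theorem~\ref{thm:main} below). The only outside result it needs is that semidefinite programs (SDPs) can be solved in polynomial time.

\medskip
\textbf{Related work.}
By a theorem of Raghavendra~\cite{Rag}, a basic SDP gives the best factor for every CSP under UGC, although the theorem does not say what that factor is. Manurangsi, Nakkiran and Trevisan~\cite{MNT} gave an $\Omega(d\log d/d^k)$ approximation, which is better when $k$ is small and $d$ is large. For $d=2$, Bakshi~\cite{Bakshi} and Y.~Makarychev~\cite{Mak} recently reached the asymptotically sharp factor $(1-o(1))k/2^k$, using Gaussian inequalities of Mulgund. Their results supersede the separate boolean result of~\cite{MM}. We do not pursue sharp constants here.

\medskip
\textbf{Overview.}
The SDP has a vector $u_i$ for each variable $x_u$ and value $i$. The basic rounding step of~\cite{MM} draws a Gaussian vector $g$ and selects the value $i$ that maximizes $|\langle g,u_i\rangle|$. It is analyzed with \v{S}id\'ak's correlation inequality and a scaling inequality for Gaussian tails, and it requires all vectors $u_i$ to be short. The proof in~\cite{MM} therefore adds a random restriction that removes the long vectors, and a second scheme for constraints whose vectors are mostly long. It also uses a random assignment for constraints of small SDP value, and the algorithm of~\cite{CMM} for $d\leq 113$.

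We replace all of these with one rule. Along with $g$, draw a random complex number $\omega$ of modulus $1$, and set $x_u=i$ with probability proportional to
\[
|1+\omega\gamma_{u,i}|^2,\qquad\text{where } \gamma_{u,i}=\sqrt{d/(6k)}\,\langle g,u_i\rangle .
\]
The probability that $k$ variables receive prescribed values is then a product of $k$ weights divided by a product of $k$ normalizing sums. The numerator is the squared modulus of a polynomial in $\omega$. Its average over $\omega$ is thus at least the square of the linear coefficient, and this term alone supplies the gain of order $kd$. Our SDP makes the vectors of each variable add up to zero, so each normalizing sum equals $d+\sum_i\gamma_{u,i}^2$. This does not depend on $\omega$ and has mean $d(1+O(1/k))$, so the denominator costs only $O(d^k)$. That last estimate involves only the total $\sum_i\|u_i\|^2$, which is why long vectors need no special treatment.

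The general plan is not new. Maximizing the squared lengths of sums of literal vectors, and then assigning variables independently with biases of order $1/\sqrt{k}$, is the boolean algorithm of~\cite{CMM}, which builds on~\cite{Hast}. Guruswami and Raghavendra~\cite{GR} carried this plan over to larger alphabets with centered vectors, but lost a factor polynomial in $d$. Our relaxation is a variant of the ones in~\cite{CMM,GR}, with the length constraint of~\cite{MM}. The final repetition argument also follows~\cite{MM}. What we add is the choice of weights $|1+\omega\gamma_{u,i}|^2$ and its analysis.

\medskip
\textbf{Other results.}
Since the analysis uses only four moments of $g$, the algorithm is easy to derandomize (Remark~\ref{rem:det}).

\section{Preliminaries}\label{sec:prelim}

We take $k\geq 2$, since for $k=1$ each variable can be optimized separately. Following Trevisan~\cite{Trev}, we write every predicate as the list of its satisfying assignments and regard each of them as a separate constraint, a conjunction of conditions $x_u=i$. An assignment satisfies exactly one of these conjunctions if it satisfies the predicate, and none otherwise. So, as in~\cite{MM}, it is enough to treat instances of the following form.

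\begin{definition}
A \emph{clause} is a set $C\subseteq X\times[d]$ in which no index $u\in X$ occurs twice. We write $\supp(C)$ for the set of indices that occur in $C$. The clause is \emph{satisfied} if $x_u=i$ for all $(u,i)\in C$. An instance $\calI$ of \kCSPd\ is a nonempty list $\calC$ of clauses of size at most $k$, and $OPT=OPT(\calI)$ is the largest number of them that can be satisfied simultaneously.
\end{definition}

We may assume that all clauses have size exactly $k$. Indeed, pad the shorter ones with pairs $(w,1)$, using a new index $w$ each time. This preserves $OPT$, and an assignment that satisfies a padded clause also satisfies the original one.

Our SDP has a real vector $u_i$ for each $u\in X$ and $i\in[d]$. With the abbreviation $z_C=\frac1k\sum_{(u,i)\in C}u_i$, it reads as follows.
\begin{align}
\text{maximize}\quad &\sum_{C\in\calC}\|z_C\|^2 \notag\\
\text{subject to}\quad &\sum_{i=1}^d\|u_i\|^2\leq 1 &&\text{for all } u\in X, \label{eq:length}\\
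&\sum_{i=1}^d u_i=0 &&\text{for all } u\in X. \label{eq:center}
\end{align}
(Constraint~\eqref{eq:center} says that $\|\sum_i u_i\|^2=0$, which is linear in the inner products.) Let $SDP$ be the optimal value. To compare it with $OPT$, take an optimal assignment $x^*$ and a vector $\mathbf e$ with $\|\mathbf e\|^2=d/(d-1)$, and put
\[
u_i=\begin{cases}(1-1/d)\,\mathbf e, &\text{if } x_u^*=i;\\ -\mathbf e/d, &\text{otherwise.}\end{cases}
\]
Then $\sum_i u_i=0$ and $\sum_i\|u_i\|^2=(1-1/d)\|\mathbf e\|^2=1$. Every clause $C$ satisfied by $x^*$ has $z_C=(1-1/d)\,\mathbf e$, and so $\|z_C\|^2=1-1/d$. Hence
\begin{equation}\label{eq:relax}
SDP\geq (1-1/d)\,OPT .
\end{equation}

We need two standard facts. The first is a consequence of Parseval's identity.

\begin{lemma}\label{lem:phase}
Let $\omega$ be uniformly distributed on the unit circle in $\mathbb C$. For all real $a_1,\dots,a_k$,
\[
\Exp\prod_{j=1}^k|1+\omega a_j|^2\geq\Bigl(\sum_{j=1}^k a_j\Bigr)^2 .
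\]
\end{lemma}
\begin{proof}
Expand $\prod_j(1+\omega a_j)=\sum_{r=0}^k c_r\omega^r$. The coefficients are real, and $c_1=\sum_j a_j$. Since $\Exp[\omega^r\bar\omega^s]$ is $1$ for $r=s$ and $0$ otherwise, the left-hand side equals $\sum_r c_r^2\geq c_1^2$.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $g$ be a standard Gaussian vector. For all vectors $v$ and $w$,
\[
\Exp\bigl[\langle g,v\rangle^2\langle g,w\rangle^2\bigr]\leq 3\|v\|^2\|w\|^2 .
\]
\end{lemma}
\begin{proof}
Apply the Cauchy--Schwarz inequality and the formula $\Exp\langle g,v\rangle^4=3\|v\|^4$.
\end{proof}

\section{Rounding SDP Solutions}

This section gives the rounding scheme and its entire analysis.

\begin{lemma}\label{lem:rounding}
Given any feasible SDP solution, one can sample in polynomial time an assignment such that, for every clause $C\in\calC$,
\[
\Pr(C\text{ is satisfied})\geq\frac{kd}{12\,d^k}\,\|z_C\|^2 .
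\]
\end{lemma}

\begin{proof}
The assignment is produced as follows.

\medskip\hrule\medskip
\noindent\textbf{Rounding Scheme with a Random Phase}

\smallskip
\noindent\textbf{Input:} vectors $u_i$ that satisfy~\eqref{eq:length} and~\eqref{eq:center}.

\noindent\textbf{Output:} a value $x_u\in[d]$ for each $u\in X$.
\begin{itemize}\itemsep=0pt
\item Draw a standard real Gaussian vector $g$ and, independently, a uniform point $\omega$ on the unit circle in $\mathbb C$.
\item For all $u$ and $i$, compute $\gamma_{u,i}=\sqrt{d/(6k)}\,\langle g,u_i\rangle$.
\item Independently for each $u$, set $x_u=i$ with probability proportional to $|1+\omega\gamma_{u,i}|^2$.
\end{itemize}
\hrule\medskip

By~\eqref{eq:center}, we have $\sum_i\gamma_{u,i}=0$. So the weights of the variable $x_u$ add up to
\[
\sum_{i=1}^d\bigl(1+2\gamma_{u,i}\operatorname{Re}\omega+\gamma_{u,i}^2\bigr)=d\,(1+b_u),
\qquad\text{where } b_u=\frac1{6k}\sum_{i=1}^d\langle g,u_i\rangle^2 .
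\]
This sum is positive and does not depend on $\omega$.

Fix a clause $C$, and let $\gamma_C=\sum_{(u,i)\in C}\gamma_{u,i}=\sqrt{kd/6}\,\langle g,z_C\rangle$. We first average over $\omega$ with $g$ fixed:
\begin{equation}\label{eq:main}
\Pr(C\text{ is satisfied}\mid g)
=\frac{\Exp_\omega\prod_{(u,i)\in C}|1+\omega\gamma_{u,i}|^2}{d^k\prod_{u\in\supp(C)}(1+b_u)}
\geq\frac{\gamma_C^2}{d^k}\Bigl(1-\sum_{u\in\supp(C)}b_u\Bigr).
\end{equation}
Here we applied Lemma~\ref{lem:phase} to the numerator, and the inequalities $\prod_u(1+b_u)^{-1}\geq e^{-\sum_u b_u}\geq 1-\sum_u b_u$ to the denominator.

Now we average over $g$. We have $\Exp[\gamma_C^2]=kd\,\|z_C\|^2/6$. By Lemma~\ref{lem:moment} and~\eqref{eq:length}, for every $u$,
\[
\Exp[\gamma_C^2\,b_u]\leq\frac{kd}{6}\cdot\frac1{6k}\sum_{i=1}^d 3\|z_C\|^2\|u_i\|^2\leq\frac{\Exp[\gamma_C^2]}{2k}.
\]
The sum in~\eqref{eq:main} has $k$ terms, so
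\[
\Pr(C\text{ is satisfied})\geq\frac{\Exp[\gamma_C^2]}{d^k}\Bigl(1-k\cdot\frac1{2k}\Bigr)=\frac{kd}{12\,d^k}\,\|z_C\|^2. \qedhere
\]
\end{proof}

\section{Approximation Algorithm for \kCSPd}

It remains to sum over the clauses and repeat the rounding. Since $kd\geq\min(kd,e^{k/8})$, the following statement contains the main theorem of~\cite{MM}.

\begin{theorem}\label{thm:main}
Given an instance $\calI$ of \kCSPd, a randomized polynomial-time algorithm finds, with probability at least $1/2$, an assignment satisfying $\Omega(kd\cdot OPT(\calI)/d^k)$ clauses. The implied constant is absolute, and $k$ and $d$ may be part of the input.
\end{theorem}

\begin{proof}
Let $m=|\calC|$ and $\alpha=k(d-1)/(12d^k)$. We show how to satisfy at least $\alpha\,OPT/2\geq kd\cdot OPT/(48d^k)$ clauses. If $\alpha m\leq 1$, it is enough to satisfy any one clause. Otherwise $kd\leq 1/\alpha<m$, where the first inequality holds because $k^2\leq 12\cdot 2^{k-2}\leq 12d^{k-2}$. Thus the padded instance and its SDP have polynomial size.

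Solve the SDP, apply Lemma~\ref{lem:rounding} independently $2m$ times, and keep the best assignment. (As usual, we treat the SDP solver and real arithmetic as exact; finite precision affects the constants by an arbitrarily small amount.) Let $Z$ be the number of clauses satisfied in one trial. By Lemma~\ref{lem:rounding} and~\eqref{eq:relax},
\[
\Exp[Z]\geq\frac{kd}{12\,d^k}\,SDP\geq\alpha\,OPT .
\]
Let $p=\Pr(Z\geq\alpha\,OPT/2)$. Since $Z\leq OPT$, we also have $\Exp[Z]\leq p\cdot OPT+\alpha\,OPT/2$. Hence $p\geq\alpha/2>1/(2m)$, and all $2m$ trials fail with probability at most $(1-p)^{2m}\leq 1/e<1/2$.
\end{proof}

\begin{remark}\label{rem:det}
The factor $\alpha$ can also be achieved deterministically. Lemma~\ref{lem:phase} holds, with the same proof, when $\omega$ is a uniformly random $(k+1)$-st root of unity. The only properties of $g$ that we used are $\Exp\langle g,v\rangle^2=\|v\|^2$ and $\Exp\langle g,v\rangle^4\leq 3\|v\|^4$. Both hold when the coordinates of $g$ are $4$-wise independent uniform signs, and such signs have an explicit sample space of size polynomial in the dimension~\cite{ABI}. We can therefore enumerate all pairs $(g,\omega)$ and find one with $\Exp[Z\mid g,\omega]\geq\alpha\,OPT$. Given this pair, the variables $x_u$ are independent with known distributions, so we can fix them one at a time without decreasing the conditional expectation of $Z$.
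\end{remark}

\end{document}
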